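# Anosov tori by cut and paste

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodriguez Hertz, Rodriguez Hertz and Ures classified the closed orientable irreducible 3-manifolds that contain an Anosov torus. Their proof uses the JSJ decomposition and the theory of Seifert manifolds. We give a short elementary proof. For a suitable surface $S$ and large $n$, an Euler characteristic count shows that the cut-and-paste sum of $f^n(S)$ and $f^{-n}(S)$ contains an annulus of prescribed slope. Two such annuli cut the complement of the torus into a cube. The same argument covers reducible manifolds and manifolds with toral boundary.

## 1. Introduction

Write $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and $I=[0,1]$. A matrix in $GL_2(\mathbb Z)$ is *hyperbolic* if it has no eigenvalue of modulus one. An embedded torus $T$ in a 3-manifold $M$ is an *Anosov torus* if some diffeomorphism of $M$ preserves $T$ and acts hyperbolically on $\pi_1(T)=H_1(T;\mathbb Z)$. The orientable mapping tori of toral automorphisms are the manifolds

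$$M_B=\mathbb T^2\times I\,/\,(x,1)\sim(Bx,0),\qquad B\in SL_2(\mathbb Z).$$

**Theorem 1** ([1, Theorem 1.1]). *A closed connected orientable irreducible 3-manifold admits an Anosov torus if and only if it is the 3-torus $M_{\mathrm{id}}$, the mapping torus $M_{-\mathrm{id}}$, or a mapping torus $M_B$ with $B$ hyperbolic.*

### Previous work

The proof in [1] starts from the incompressibility of Anosov tori, proved in [2]. It positions the torus using the JSJ decomposition, its relative version, the enclosing property, and Waldhausen's theorem on surfaces in Seifert manifolds. It then treats three cases:

- horizontal tori, by the list of Seifert manifolds that contain one;
- vertical tori, by the uniqueness theorem for Seifert fibrations;
- boundary tori of acylindrical pieces, by constructing an essential annulus.

I know of no other proof in the literature. The recent paper [5, §3.1] still describes the theorem as a consequence of the JSJ decomposition.

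Neofytidis and Wang [3] extended the classification to reducible manifolds, answering a question in [1]. They use Theorem 1 together with the structure of mapping class groups of connected sums. Manning and Neofytidis [4] proved an analogue for surfaces of higher genus, using the characteristic submanifold and Johannson's finiteness theorem for mapping class groups.

### What is new

The contribution of this paper is a direct, elementary proof of the following proposition. Theorem 1 follows from it by linear algebra.

**Proposition 2.** *Let $N$ be a compact connected oriented 3-manifold whose boundary is a union of tori. Suppose that a diffeomorphism $f$ of $N$ preserves a boundary torus $T_0$ and acts on $H_1(T_0;\mathbb Z)$ by a matrix $A\in SL_2(\mathbb Z)$ with $\operatorname{tr}A>2$. Then*

$$N\cong(\mathbb T^2\times I)\,\#\,Y$$

*for some compact 3-manifold $Y$, with $T_0$ corresponding to $\mathbb T^2\times\{0\}$.*

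The proof has no division into geometric cases. It does not use the JSJ decomposition, Seifert fibrations, the loop or sphere theorems, the prime decomposition, or any theorem recognizing $I$-bundles. It also needs neither incompressibility nor irreducibility. As a result, the classification in [3] and the bounded case [1, Theorem 1.2] follow in a few lines (§5).

The key point is to realize the Cayley–Hamilton identity

$$A^n+A^{-n}=\operatorname{tr}(A^n)\cdot\mathrm{id} \tag{1}$$

by surfaces. The sum of $f^n(S)$ and $f^{-n}(S)$ has the same slope on $T_0$ as $S$. Its number of boundary circles tends to infinity, while its Euler characteristic stays bounded. This forces an annulus of any slope we choose.

Several ingredients are borrowed. Intersecting a surface with an iterate to find an annulus appears in [1, §6], in the acylindrical case. Step 1 below is a variant of the invariant-kernel arguments in [1, §4] and [2, §4]. The centralizer argument and the examples are also those of [1]. The cut-and-paste operations are classical, and we use them as Thurston does to prove that his norm is subadditive [6]. No result of these papers is assumed.

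## 2. Tools

As usual in dimension three, we round corners freely and do not distinguish homeomorphic from diffeomorphic manifolds. Besides transversality and the classification of surfaces, we use three textbook facts. Let $N$ be a compact oriented 3-manifold.

**(F1)** Every homeomorphism of $\mathbb T^2$ is isotopic to a linear one, smoothly so if it is a diffeomorphism. Every essential simple closed curve in $\mathbb T^2$ is isotopic to a closed geodesic and represents a primitive homology class. Disjoint essential curves are parallel.

**(F2)** Every homomorphism $H_1(N;\mathbb Z)\to\mathbb Z$ is induced by a smooth map $N\to\mathbb R/\mathbb Z$.

**(F3)** Two classes in $H_1(\partial N;\mathbb Q)$ that vanish in $H_1(N;\mathbb Q)$ have intersection number zero on $\partial N$. Indeed, they bound 2-chains, these meet in a 1-chain, and the signed number of endpoints of a 1-chain is zero.

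A *surface* in $N$ will always be compact, oriented and properly embedded, but may be disconnected. Two transverse surfaces $P,Q$ meet in circles and in arcs ending on $\partial N$. Call a circle of $P\cap Q$ *trivial* if it bounds a disc in $P$ or in $Q$. We use two operations.

**Cleaning.** *If $P,Q$ have no closed components, all trivial circles can be removed without changing $\partial P$ or $\partial Q$, creating closed components, or decreasing $\chi(P)$ or $\chi(Q)$.*

Suppose that some circle bounds a disc in $P$, say. An innermost such disc $D$ has interior disjoint from $Q$. Replace an annular neighbourhood of $\partial D$ in $Q$ by two parallel copies of $D$, one on each side of $P$. This raises $\chi(Q)$ by $2$ and creates at most one closed component. Delete that component, which lowers $\chi(Q)$ by at most $2$. The number of intersection circles has dropped, so repeating this surgery finishes the job.

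**Oriented sum.** Cut $P$ and $Q$ along $P\cap Q$, and glue the pieces of $P$ to the pieces of $Q$ in the way that respects orientations. After rounding corners, we obtain an embedded surface $P+Q$ with

$$\chi(P+Q)=\chi(P)+\chi(Q).$$

Its boundary is obtained from $\partial P\cup\partial Q$ by smoothing each crossing according to the orientations.

*If $P,Q$ have no closed components and no trivial circles, then $P+Q$ has no sphere component.*

To see this, call the curves along which pieces were glued *seams*. A sphere component would contain a seam, since $P$ and $Q$ have no closed components. All its seams would be circles, since arcs reach $\partial N$. An innermost seam would then bound a disc consisting of a single piece of $P$ or $Q$. This would give a trivial circle.

## 3. Proof of Proposition 2

Identify each component of $\partial N$ with $\mathbb T^2$. By (F1), we may isotope $f$ in a collar so that it is linear on $\partial N$. No nonzero power of $A$ has a rational eigenvector, because a rational eigenvalue of a matrix in $SL_2(\mathbb Z)$ must be $\pm1$.

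### Step 1. The map $H_1(T_0;\mathbb Q)\to H_1(N;\mathbb Q)$ is injective

Its kernel is $A$-invariant, so it is not a line. By (F3), it is not all of $H_1(T_0;\mathbb Q)$. Hence it is zero.

### Step 2. There is an annulus of every slope

*Claim. For each primitive class $a\in H_1(T_0;\mathbb Z)$, there is an annulus in $N$ with one boundary circle on $T_0$, representing $a$, and the other essential in a different boundary torus.*

By Step 1, the functional $x\mapsto a\cdot x$ on $H_1(T_0;\mathbb Q)$ extends to $H_1(N;\mathbb Q)$. Multiply the extension by an integer $m\ge1$ to make it integral. By (F2), it is then induced by a smooth map $\varphi:N\to\mathbb R/\mathbb Z$. After a homotopy in a collar, $\varphi$ is linear on each boundary torus.

Let $S$ be the preimage of a common regular value of $\varphi$ and $\varphi|_{\partial N}$, with its closed components deleted. On each boundary torus, $\partial S$ is a possibly empty family of parallel closed geodesics, all oriented the same way. With the appropriate orientation of $S$, the family on $T_0$ has total class $ma$.

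Choose $n\geq 1$ with

$$\operatorname{tr}(A^n)>6\,|\chi(S)|. \tag{2}$$

Make $f^n(S)$ and $f^{-n}(S)$ transverse, moving their boundaries only by translations. Clean them, and let $\Sigma$ be their oriented sum. By §2, $\Sigma$ has no sphere component and

$$\chi(\Sigma)\ge2\chi(S).$$

*Every circle of $\partial\Sigma$ is essential in $\partial N$.* This is clear on a torus where the two families of geodesics do not cross. On a torus where they cross, choose a constant 1-form $\omega$ that is positive on both directions. Each smoothed circle is homotopic to a loop made of positively traversed segments of the two families. So $\omega$ has positive integral over it, and it is essential.

On $T_0$ the families do cross, since $A^na$ and $A^{-n}a$ are linearly independent. The circles of $\partial\Sigma\cap T_0$ are parallel, and positivity of $\int\omega$ shows that they are all oriented the same way. By (1), their total class is

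$$mA^na+mA^{-n}a=m\operatorname{tr}(A^n)\,a.$$

Thus *$\partial\Sigma\cap T_0$ consists of $m\operatorname{tr}(A^n)$ circles, each representing $a$.*

A component of $\Sigma$ that is a disc would contribute positively to $\chi(\Sigma)$, so we must control such components. By Step 1, no disc component has its boundary on $T_0$. The same holds for any boundary torus whose rational first homology injects into that of $N$. In the application to Theorem 1, Step 1 applies to every boundary torus, so $\Sigma$ has no disc component.

In general we exclude discs by a choice of $\varphi$. Suppose that an essential curve $c$ on another boundary torus $T'$ bounds a disc in $N$. Then $\varphi$ has degree zero on $c$, so any circles of $\partial S$ on $T'$ are parallel to $c$. The same holds for $f^{\pm n}(S)$, by applying this observation to $\varphi\circ f^{\mp n}$. The two families therefore do not cross on $T'$. It follows that the total number $d$ of disc components of $\Sigma$ is at most $2k$, where $k$ is the number of circles of $\partial S$. So every choice of $\varphi$ gives a bound on $d$ independent of $n$, and this is all we need. In the general case we strengthen (2) to

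$$\operatorname{tr}(A^n)>6\,|\chi(S)|+6k. \tag{2'}$$

Now we count. Let $F$ be a component of $\Sigma$ that meets $T_0$ and is not an annulus. Since $F$ is not a disc, $\chi(F)\le-1$. Hence $F$ has at most $2-\chi(F)\le-3\chi(F)$ boundary circles. The only components of $\Sigma$ with positive Euler characteristic are the $d$ discs. So all such components $F$ together have at most

$$3\bigl(d-\chi(\Sigma)\bigr)\le 3d+6|\chi(S)|<m\operatorname{tr}(A^n)$$

boundary circles. Therefore some circle of $\partial\Sigma\cap T_0$ belongs to an annulus component of $\Sigma$.

If the other boundary circle of this annulus were also on $T_0$, we would have $2a=0$ in $H_1(N;\mathbb Q)$, contrary to Step 1. This proves the claim.

### Step 3. Two annuli cut out a cube

Apply Step 2 to the two elements of a basis of $H_1(T_0;\mathbb Z)$, obtaining annuli $P$ and $Q$. Isotope them so that their boundaries are geodesics and they are transverse.

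The boundaries cross exactly once on $T_0$. By (F3), the other two boundary circles must lie on a common torus $T_1$ and have intersection number $\pm1$. Being geodesics, they also cross exactly once. Hence $P\cap Q$ consists of one arc $\tau$ from $T_0$ to $T_1$, together with some circles.

These circles miss $\tau$, so they bound discs in both annuli. Each cleaning surgery therefore splits off a sphere and leaves an annulus. After cleaning, $P\cap Q=\tau$. Choose product structures on the two annuli in which $\tau$ is a vertical segment, with the same parametrization in both.

Cut $N$ open along $P\cup Q$, and call the result $C$. Each of $T_0,T_1$ becomes a square. Each of $P,Q$ is cut along $\tau$ into a rectangle and contributes two copies of that rectangle to $\partial C$. One of these four rectangles stands on each edge of the square coming from $T_0$. Adjacent rectangles share a vertical edge, namely the copy of $\tau$ in one of the four quadrants around $\tau$. The square coming from $T_1$ closes the top.

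These six faces form a sphere in $\partial C$. The product structures identify it with $\partial I^3$ in such a way that $N$ is recovered from $C$ by the gluings

$$(0,y,t)\sim(1,y,t),\qquad(x,0,t)\sim(x,1,t). \tag{3}$$

The manifold $C$ is connected, because $N$ is connected and all the gluing takes place on this one sphere. Let $Y$ be obtained from $C$ by capping the sphere with a ball. A collar of the sphere in $C$ is a cube with an interior ball removed. So $C\cong I^3\#Y$, by a homeomorphism extending our identification of $\partial I^3$. The gluings (3) turn $I^3$ into $\mathbb T^2\times I$. Hence $N\cong(\mathbb T^2\times I)\#Y$. ∎

## 4. Proof of Theorem 1

Let $T$ be an Anosov torus, for a diffeomorphism $f$, in a closed connected orientable 3-manifold $M$. We do not yet assume that $M$ is irreducible. Since $T$ and $M$ are orientable, $T$ is two-sided. Replacing $f$ by $f^2$, we may assume that $f$ preserves each side of $T$ and that its action $A$ on $H_1(T;\mathbb Z)$ has determinant $1$ and trace greater than $2$.

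Cut $M$ along $T$, and apply Proposition 2 to the component $N$ containing one copy $T_0$ of $T$. The second boundary torus of $\mathbb T^2\times I$ can only be the other copy of $T$. So $N$ is the whole cut manifold and $Y$ is closed. Regluing and using (F1), we obtain

$$M\cong M_B\,\#\,Y,$$

with $T$ a fibre of $M_B$. Here $\det B=1$ because $M$ is orientable.

Let $i_0,i_1:H_1(T;\mathbb Q)\to H_1(N;\mathbb Q)$ be the injections given by the two copies of $T$. They satisfy $i_0=i_1B$ and $f_*i_j=i_jA$ for $j=0,1$. Therefore

$$i_1BA=i_0A=f_*i_0=f_*i_1B=i_1AB,$$

and so $AB=BA$. Thus $B$ preserves both real eigenlines of $A$. It is therefore diagonalizable over $\mathbb R$, with eigenvalues $\mu$ and $\mu^{-1}$. If $|\mu|=1$, then $B=\pm\mathrm{id}$. Otherwise $B$ is hyperbolic.

If $M$ is irreducible, the connected-sum sphere bounds a ball. The punctured $M_B$ has infinite first homology and is not a ball. Hence $Y=S^3$ and $M\cong M_B$.

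Conversely, let $B$ be $\pm\mathrm{id}$ or hyperbolic. Choose a hyperbolic $A\in SL_2(\mathbb Z)$ that commutes with $B$: any one in the first case, and $A=B$ in the second. The map $(x,t)\mapsto(Ax,t)$ descends to a diffeomorphism of $M_B$, for which every fibre is an Anosov torus. ∎

## 5. Reducible manifolds and manifolds with boundary

**Corollary 3** (Neofytidis–Wang [3]). *A closed connected orientable 3-manifold admits an Anosov torus if and only if it is $M_B\#Y$, where $B$ is $\pm\mathrm{id}$ or hyperbolic and $Y$ is a closed orientable 3-manifold.*

*Proof.* Necessity was proved in §4. For sufficiency, take the orientation-preserving diffeomorphism of $M_B$ constructed there, and fix a fibre $T$. Any two orientation-preserving embeddings of a ball in the connected manifold $M_B\setminus T$ differ by a compactly supported isotopy. So we can isotope the diffeomorphism, away from $T$, to be the identity on a ball. Form the connected sum inside that ball and extend by the identity. ∎

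**Corollary 4** ([1, Theorem 1.2], where the boundary is assumed incompressible). *Let $M$ be a compact connected orientable irreducible 3-manifold whose boundary is a nonempty union of tori. Then $M$ admits an Anosov torus, in its interior or as a boundary component, if and only if $M\cong\mathbb T^2\times I$.*

*Proof.* The map $A\times\mathrm{id}$ gives sufficiency. Conversely, let $T$ be an Anosov torus for $f$. Pass to an even power of $f$ that preserves every boundary component.

If $T\subset\partial M$, Proposition 2 gives $M\cong(\mathbb T^2\times I)\#Y$, and irreducibility gives $Y=S^3$.

If $T$ is interior, cut along it and apply Proposition 2 to the component $N$ containing a copy $T_0$ of $T$. Let $T_1$ be the other boundary torus of the summand $\mathbb T^2\times I$. If $T_1$ were the second copy of $T$, then $M\cong M_B\#Y$, and irreducibility would force $M$ to be closed. So $T_1\subset\partial M$. The groups $H_1(T_0;\mathbb Q)$ and $H_1(T_1;\mathbb Q)$ inject onto the same subspace of $H_1(N;\mathbb Q)$, so the actions of $f$ on them are conjugate. Thus $T_1$ is an Anosov torus in $\partial M$, and the previous case applies. ∎
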